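\documentclass[10pt,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\divH}{\mathrm{div}_H\,}
\numberwithin{equation}{section}

\title[A Short Proof for the Primitive Equations]{A Short Proof of Global Strong Well-posedness for the Primitive Equations in $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short, self-contained proof of a theorem of Hieber and Kashiwabara: the three dimensional primitive equations with a no-slip bottom have a unique, global, exponentially decaying strong solution for each initial value in $[X_p,D(A_p)]_{1/p}$, where $A_p$ is the hydrostatic Stokes operator on $X_p$. The proof covers all $p\in(1,\infty)$. It consists of one contraction argument, the energy identity and two differential inequalities for $p=2$, and a change of exponent. It needs no $H^2$-a priori bounds, no maximal $L^q$- or H\"older regularity, and, for $p\neq2$, no description of the interpolation spaces or of the spectrum of $A_p$.
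\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The primitive equations model the large scale motion of the ocean and the atmosphere. They arise from the Navier-Stokes equations when the vertical momentum equation is replaced by the hydrostatic balance. For constant temperature and without external force they read
\begin{equation}\label{eq:pe}
\begin{array}{rll}
\partial_t v+u\cdot\nabla v-\Delta v+\nabla_H\pi&=0&\text{ in }\Omega\times(0,T),\\
\partial_z\pi=0,\qquad \mathrm{div}\,u&=0&\text{ in }\Omega\times(0,T),\\
v(0)&=a.&
\end{array}
\end{equation}
The fluid fills $\Omega=G\times(-h,0)$ with $G=(0,1)^2$ and $h>0$. Its velocity $u=(v,w)$ has horizontal part $v$ and vertical part $w$, its pressure is $\pi$, and the subscript $H$ refers to the variables $(x,y)\in G$. On the top $\Gamma_u=G\times\{0\}$, the bottom $\Gamma_b=G\times\{-h\}$ and the sides we require
\begin{equation}\label{eq:bc}
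\partial_zv=0,\ w=0\ \text{ on }\Gamma_u,\qquad v=0,\ w=0\ \text{ on }\Gamma_b,\qquad u,\pi\ \text{ periodic in }x,y.
\end{equation}

The mathematical theory began with the weak solutions of Lions, Temam and Wang \cite{LTW92}. Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{GMR01} constructed local strong solutions for $a\in H^1$. That strong solutions are global for large data was shown by Cao and Titi \cite{CT07} and by Kobelkov \cite{Kob07} for a slip bottom, and by Kukavica and Ziane \cite{KZ07} for a no-slip bottom.

Hieber and Kashiwabara \cite[Theorem 6.1]{HK16} proved global strong well-posedness and exponential decay for \eqref{eq:pe}--\eqref{eq:bc} in $L^p$, for $p\ge6/5$ and $a\in V_p:=[X_p,D(A_p)]_{1/p}$. They combine resolvent estimates obtained by localization, H\"older regularity of mild solutions, an $H^2$-a priori bound derived in eight steps, and a bootstrap argument. Hieber, Hussein and Kashiwabara \cite{HHK16} reached all $p>1$ by identifying $V_p$ with a Bessel potential space with boundary conditions.

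Several parts of this proof have been shortened since. Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK17} recognized $A_p$ as a perturbation of the Laplacian. In \cite{GGHHK20} they showed, for data in Besov spaces, that the $H^1$-a priori bound suffices. That argument rests on the $H^\infty$-calculus, time-weighted maximal regularity and the implicit function theorem. On the side of a priori bounds, Li and Titi \cite{LT19} estimated $v$ in $L^4$ directly in the fully periodic case, without splitting off its vertical average. For the conditions \eqref{eq:bc}, Kashiwabara \cite[Section 3.1]{Kas26} recently obtained a closed differential inequality for $\frac14\|v\|_{L^4}^4+\frac12\|\partial_zv\|_{L^2}^2$, taking the existence of a smooth solution from \cite{GGHHK20}. The coupling of an $L^q$-estimate for $v$ with one for $\partial_zv$ goes back to \cite{KZ07}.

In this article we prove the whole theorem of \cite{HK16}, stated as Theorem \ref{mainthm} below, from textbook facts only. Neither the theorem nor its range $1<p<\infty$ is new. We take the perturbation idea from \cite{GGHHK17} and the functional from \cite{Kas26}, and we prove all that we need about them. The further simplification has three sources.

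First, we run the Fujita-Kato iteration \cite{FK64} in a norm which measures $t\partial_tv$ along with $v$. The fixed point is then differentiable by construction, and the equation itself bounds it in $W^{2,p}$. This replaces the regularity theory used in \cite{HK16,GGHHK20}.

Second, we test \eqref{eq:pe} with the single function $\phi=|v|^2v-\partial_z^2v$. The pressure sees only the vertical average of $\phi$, and this average is of lower order. One application of the Cauchy-Schwarz inequality in $L^2(G)$ therefore disposes of the pressure. In \cite{Kas26} the pressure is split into two parts, and the four resulting terms are estimated separately, with the help of the Calder\'on-Zygmund inequality in $L^{4/3}(G)$ and of fractional Sobolev spaces.

Third, we show that the theorem for an exponent $r$ implies the theorem for $p$ whenever the conjugate exponents satisfy $1/3<p'/r'<3$. Passing between $L^2$ and $L^p$ by embeddings is already part of \cite{HK16,HHK16}. Here the embedding $D(A_r)\hookrightarrow V_p$ follows from the fundamental theorem of calculus, so $V_p$ never has to be identified. The same step transfers the exponential decay, so neither a bootstrap for the nonlinear term nor the stability of the semigroup in $L^p$ is required.

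\section{Preliminaries}\label{sec2}
We regard $G$ as the torus $\R^2/\Z^2$, so that all Sobolev spaces consist of horizontally periodic functions. Throughout, $1<p<\infty$, $1/p+1/p'=1$ and
\[
\alpha:=\tfrac12-\tfrac1{2p}\in(0,\tfrac12).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $L^p_0(G)$ for the functions in $L^p(G)$ of mean zero, and $v_z=\partial_zv$. Functions are real valued, and spaces are complexified where semigroup or interpolation theory requires it. Set
\[
\bar f:=\frac1h\int_{-h}^0f\,dz,\qquad w(v):=\int_z^0\divH v\,d\zeta,\qquad u(v):=(v,w(v)).
\]
The conditions $\mathrm{div}\,u=0$ and $w=0$ on $\Gamma_u\cup\Gamma_b$ amount to $u=u(v)$ and $\divH\bar v=0$.

Let $Q=\nabla_H\Delta_H^{-1}\mathrm{div}_H$ be the Fourier multiplier on $G$ with symbol $kk^T/|k|^2$ for $k\ne0$ and $0$ for $k=0$. Since the Riesz transforms are bounded, $Q$ is a bounded projection in $L^p(G)^2$, orthogonal if $p=2$. Its range consists of the gradients and its kernel of the divergence free fields. Thus $Pv:=v-Q\bar v$ projects $L^p(\Omega)^2$ onto
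\[
X_p:=\{v\in L^p(\Omega)^2:\divH\bar v=0\},
\]
again orthogonally if $p=2$. Let $\Delta_p$ be the Laplacian with domain
\[
D(\Delta_p):=\{v\in W^{2,p}(\Omega)^2: v_z=0\text{ on }\Gamma_u,\ v=0\text{ on }\Gamma_b\}.
\]
As in \cite{HK16}, the \emph{hydrostatic Stokes operator} and the complex interpolation space of initial values, called $V_{1/p,p}$ there, are
\[
A_p:=-P\Delta,\qquad D(A_p):=D(\Delta_p)\cap X_p,\qquad V_p:=[X_p,D(A_p)]_{1/p}.
\]

Put $F(v,\vp):=-P(u(v)\cdot\nabla\vp)$. Applying $P$ and $1-P$, and noting that $Q\Delta_H\bar v=0$ for $v\in D(A_p)$, we see that \eqref{eq:pe}--\eqref{eq:bc} is equivalent to
\begin{equation}\label{eq:abs}
v'+A_pv=F(v,v),\qquad v(0)=a,
\end{equation}
together with the following formula, which determines $\pi\in W^{1,p}(G)\cap L^p_0(G)$:
\begin{equation}\label{eq:pi}
\nabla_H\pi=Q\big(\overline{v_{zz}}-\overline{u\cdot\nabla v}\big).
\end{equation}
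A \emph{strong $L^p$-solution} on $[0,T)$ is a solution of \eqref{eq:abs} in the class
\[
C([0,T);V_p)\cap C^1((0,T);X_p)\cap C((0,T);D(A_p)).
\]

Besides the inequalities of Sobolev, Gagliardo-Nirenberg and Poincar\'e, we use that the Laplacian on a flat torus, with domain $W^{2,p}$, generates an analytic semigroup on $L^p$. We also use the following standard facts on the generator $-A$ of an analytic $C_0$-semigroup $S$ on a Banach space $X$.
\begin{itemize}
\item[(S1)] If $R:D(A)\to X$ has $A$-bound zero, then $-A+R$ with domain $D(A)$ generates an analytic $C_0$-semigroup \cite[Theorem III.2.10]{EN00}.
\item[(S2)] We have $\|A^kS(t)\|_{\cL(X)}\le C_kt^{-k}$ for $0<t\le1$. If $V=[X,D(A)]_\theta$ with $0<\theta<1$, then $D(A)$ is dense in $V$. By interpolation, $S$ is strongly continuous on $V$, and $\|S(t)\|_{\cL(X,V)}\le Ct^{-\theta}$ and $\|AS(t)\|_{\cL(V,X)}\le Ct^{\theta-1}$ for $0<t\le1$.
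\item[(S3)] If $X$ is a Hilbert space and $A=A^*\ge c>0$, then $[X,D(A)]_{1/2}=D(A^{1/2})$, and $H^1(I;X)\cap L^2(I;D(A))\hookrightarrow C(\overline I;D(A^{1/2}))$ for bounded intervals $I$ \cite[Chapter 1, Theorems 3.1 and 14.1]{LM72}.
\end{itemize}

We close this section with three elementary inequalities. The first two concern the mixed norm $[f]_p:=\|f\|_{L^p((-h,0);L^{2p}(G))}$ and are versions of the anisotropic estimates of \cite{GMR01,HK16}.

\begin{lemma}\label{lem:aniso}
a) If $f\in W^{1,p}(\Omega)$, then $[f]_p^p\le C\|f\|_p^{p-1}\|f\|_{W^{1,p}(\Omega)}$.\\
b) If $v,\vp\in W^{1,p}(\Omega)^2$ and $v=0$ on $\Gamma_b$, then
\[
\|u(v)\cdot\nabla\vp\|_p\le C\big([v_z]_p[\nabla_H\vp]_p+[\nabla_Hv]_p[\vp_z]_p\big).
\]
c) If $v\in D(\Delta_p)$, then $\|\overline{v_{zz}}\|_{L^p(G)}^p\le C\|v_z\|_p^{p-1}\|v_{zz}\|_p$.
\end{lemma}

\begin{proof}
a) Integrate the two dimensional Gagliardo-Nirenberg inequality $\|f\|_{L^{2p}(G)}^p\le C\|f\|_{L^p(G)}^{p-1}\|f\|_{W^{1,p}(G)}$ over $z$ and use H\"older's inequality.\\
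b) Pointwise, $|v|\le h\overline{|v_z|}$ and $|w(v)|\le 2h\overline{|\nabla_Hv|}$. Moreover, $\|\bar fg\|_p\le\|\bar f\|_{L^{2p}(G)}[g]_p\le C[f]_p[g]_p$ by the inequalities of H\"older and Minkowski.\\
c) Since $v_z=0$ on $\Gamma_u$, we have $|h\overline{v_{zz}}|^p=|v_z(\cdot,-h)|^p\le p\int_{-h}^0|v_z|^{p-1}|v_{zz}|\,dz$. Now integrate over $G$.
\end{proof}

By Poincar\'e's inequality,
\[
Y_p:=\{v\in X_p\cap W^{1,p}(\Omega)^2: v=0\text{ on }\Gamma_b,\ [\nabla v]_p<\infty\},\qquad \|v\|_{Y_p}:=[\nabla v]_p,
\]
is a Banach space embedded in $W^{1,p}(\Omega)^2$. Lemma \ref{lem:aniso} and $\|v\|_{W^{1,p}}^2\le C\|v\|_p\|v\|_{W^{2,p}}$ give
\begin{align}
\|F(v,\vp)\|_p+\|u(v)\cdot\nabla\vp\|_p&\le C\|v\|_{Y_p}\|\vp\|_{Y_p},&& v,\vp\in Y_p,\label{eq:F}\\
[\nabla v]_p+\|\overline{v_{zz}}\|_{L^p(G)}&\le C\|v\|_p^{\alpha}\|v\|_{W^{2,p}(\Omega)}^{1-\alpha},&& v\in D(\Delta_p).\label{eq:int}
\end{align}
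In particular, $D(A_p)\hookrightarrow Y_p$, and the pressure \eqref{eq:pi} of a strong solution lies in $C((0,T);W^{1,p}(G))$.

\section{The hydrostatic Stokes semigroup}\label{sec3}
The linear theory is needed for short times only. The idea of the following proof is due to \cite{GGHHK17}.

\begin{proposition}\label{prop:gen}
The operator $-A_p$ generates an analytic $C_0$-semigroup $S$ on $X_p$, and its graph norm is equivalent to the norm of $W^{2,p}(\Omega)^2$. The semigroups for two exponents $p<r$ agree on $X_r$.
\end{proposition}

\begin{proof}
Reflect evenly at $z=0$ and oddly at $z=-h$. This identifies $\Delta_p$ with the Laplacian of the torus $G\times\R/4h\Z$, restricted to the functions with these two symmetries. Hence $\Delta_p$ generates an analytic semigroup on $L^p(\Omega)^2$. By \eqref{eq:int}, Young's inequality and (S1), so does
\[
Lv:=\Delta v-Q\overline{v_{zz}},\qquad v\in D(\Delta_p).
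\]
Note that $Q\overline{Lv}=\Delta_HQ\bar v$. If $\lambda>0$ and $(\lambda-L)v\in X_p$, then $(\lambda-\Delta_H)Q\bar v=0$ on $G$, so $Q\bar v=0$ and $v\in X_p$. Thus $X_p$ is invariant under $(\lambda-L)^{-1}$ for large $\lambda$, and therefore under $e^{tL}$. The restricted semigroup is generated by the restriction of $L$ to $D(\Delta_p)\cap X_p$, which is $P\Delta=-A_p$.

The equivalence of norms follows from the open mapping theorem. For $p<r$ we have $A_r\subset A_p$, so the resolvents for large $\lambda$, and with them the semigroups, agree on $X_r$.
\end{proof}

\begin{lemma}\label{lem:sg}
Let $0<t\le1$.\\
a) For $f\in X_p$ we have $\|S(t)f\|_{Y_p}+t\|S'(t)f\|_{Y_p}\le Ct^{\alpha-1}\|f\|_p$.\\
b) For $a\in V_p$ we have $\|S(t)a\|_{Y_p}+t\|S'(t)a\|_{Y_p}\le Ct^{-\alpha}\|a\|_{V_p}$, and the left hand side is $o(t^{-\alpha})$ as $t\to0$.\\
c) If $1<r<\infty$ and $r'<3p'$, then $D(A_r)\hookrightarrow V_p$.
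\end{lemma}

\begin{proof}
a) Combine \eqref{eq:int} with (S2).\\
b) By (S2), $\|A_pS(t/2)a\|_p\le Ct^{-2\alpha}\|a\|_{V_p}$. Since $S'(t)a=-S(t/2)A_pS(t/2)a$, part a) gives $\|S'(t)a\|_{Y_p}\le Ct^{-\alpha-1}\|a\|_{V_p}$. Integration from $t$ to $1$ yields the bound for $S(t)a$. For $a\in D(A_p)$ the left hand side stays bounded as $t\to0$, so the last assertion follows by density.\\
c) For $r\ge p$ we have $D(A_r)\hookrightarrow D(A_p)$. Let $r<p$ and $\theta:=\frac32(\frac1r-\frac1p)$. The assumption says precisely that $\theta+\frac1p<1$. The Gagliardo-Nirenberg inequality $\|f\|_p\le C\|f\|_r^{1-\theta}\|f\|_{W^{2,r}(\Omega)}^\theta$ and (S2) imply
\[
\|S(t)\|_{\cL(X_r,V_p)}\le\|S(t/2)\|_{\cL(X_p,V_p)}\|S(t/2)\|_{\cL(X_r,X_p)}\le Ct^{-1/p-\theta}.
\]
This is integrable on $(0,1)$, and $a=S(1)a+\int_0^1S(t)A_ra\,dt$ for $a\in D(A_r)$.
\end{proof}

\section{Local strong solutions}\label{sec4}
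We solve \eqref{eq:abs} in the form
\begin{equation}\label{eq:mild}
v=Sa+B(v,v),\qquad B(v,\vp)(t):=\int_0^tS(t-s)F(v(s),\vp(s))\,ds,
\end{equation}
where $Sa$ is the function $t\mapsto S(t)a$. For $0<T\le1$ and $v\in C((0,T);Y_p)$ let $|v|_T:=\sup_{0<t<T}t^\alpha\|v(t)\|_{Y_p}$, and consider the Banach space
\[
Z_T:=\{v\in C^1((0,T);Y_p):\|v\|_{Z_T}:=|v|_T+|tv'|_T<\infty\}.
\]
Weighted norms like $|\cdot|_T$ go back to \cite{FK64,Wei80}. Including $tv'$ is an elementary substitute for the parameter trick of Masuda and Angenent (see \cite{Ang90}) employed in \cite{GGHHK20}. By Lemma \ref{lem:sg}b),
\begin{equation}\label{eq:data}
\|Sa\|_{Z_T}\le C\|a\|_{V_p}\quad\text{and}\quad\lim_{T\to0}\|Sa\|_{Z_T}=0,\qquad a\in V_p.
\end{equation}

\begin{lemma}\label{lem:B}
There is a constant $K$, independent of $T\in(0,1]$, such that\\
a) $|B(v,\vp)|_T+\sup_{0<t<T}\|B(v,\vp)(t)\|_{V_p}\le K|v|_T|\vp|_T$ whenever $|v|_T,|\vp|_T<\infty$,\\
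b) $\|B(v,\vp)\|_{Z_T}\le K\|v\|_{Z_T}\|\vp\|_{Z_T}$ for $v,\vp\in Z_T$.
\end{lemma}

\begin{proof}
In each part we may assume that the norms on the right hand side equal one. With $f:=F(v,\vp)$ we have $\|f(s)\|_p\le Cs^{-2\alpha}$ by \eqref{eq:F}, and
\[
B(v,\vp)(t)=\int_0^1t\,S(\tau)f(s)\,d\sigma,\qquad\text{where }\ \tau=(1-\sigma)t,\quad s=\sigma t.
\]
a) By Lemma \ref{lem:sg}a), the integrand is bounded in $Y_p$ by
\begin{equation}\label{eq:maj}
Ct^{-\alpha}(1-\sigma)^{\alpha-1}\sigma^{-2\alpha}.
\end{equation}
By (S2) and $2\alpha+1/p=1$, it is bounded in $V_p$ by $C(1-\sigma)^{-1/p}\sigma^{-2\alpha}$. Both bounds are integrable in $\sigma$.\\
b) Now also $\|sf'(s)\|_p\le Cs^{-2\alpha}$, because $F$ is bilinear. The operator $t\partial_t$ turns the integrand into
\[
t\big(S(\tau)f(s)+\tau S'(\tau)f(s)+S(\tau)sf'(s)\big),
\]
which is again bounded in $Y_p$ by \eqref{eq:maj}. By dominated convergence, $B(v,\vp)\in C^1((0,T);Y_p)$ and $|t\partial_tB(v,\vp)|_T\le C$.
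\end{proof}

For a strong solution $v$ with pressure $\pi$ we abbreviate
\[
N(t):=\|v'(t)\|_p+\|v(t)\|_{W^{2,p}(\Omega)}+\|\pi(t)\|_{W^{1,p}(G)}.
\]

\begin{proposition}\label{prop:loc}
Let $a\in V_p$ and $T\in(0,1]$ satisfy $\kappa:=\|Sa\|_{Z_T}<1/(4K)$.\\
a) The iterates $v_0=Sa$, $v_{m+1}=Sa+B(v_m,v_m)$ converge in $Z_T$ to a strong $L^p$-solution $v$ on $[0,T)$, and
\begin{equation}\label{eq:smooth}
N(t)\le Ct^{-3/2}\|a\|_{V_p},\qquad 0<t<T,
\end{equation}
with $C$ independent of $a$ and $T$.\\
b) Every strong $L^p$-solution with initial value $a$ equals $v$ wherever both are defined.
\end{proposition}

\begin{proof}
a) By Lemma \ref{lem:B}b), the map $v\mapsto Sa+B(v,v)$ sends the closed ball of radius $2\kappa$ in $Z_T$ into itself, with Lipschitz constant $4K\kappa<1$. Let $v$ be its fixed point. For $t\le T$ we have $|v|_t\le|Sa|_t+K|v|_t^2\le|Sa|_t+\frac12|v|_t$. Hence $|v|_t\to0$ as $t\to0$, and Lemma \ref{lem:B}a) shows that $v(t)\to a$ in $V_p$.

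The function $f:=F(v,v)$ is continuous on $(0,T)$ with values in $X_p$. For $0<t<T$ and $\tau\downarrow0$, equation \eqref{eq:mild} gives
\[
\frac{S(\tau)-1}{\tau}\,v(t)=\frac{v(t+\tau)-v(t)}\tau-\frac1\tau\int_t^{t+\tau}S(t+\tau-s)f(s)\,ds\longrightarrow v'(t)-f(t)
\]
in $X_p$. So $v(t)\in D(A_p)$, the function $A_pv=f-v'$ is continuous, and $v$ is a strong solution. By this identity, \eqref{eq:pi} and \eqref{eq:F},
\[
N(t)\le C\big(\|v'(t)\|_{Y_p}+\|v(t)\|_{Y_p}+\|v(t)\|_{Y_p}^2\big)\le C\kappa t^{-1-\alpha}.
\]
Together with \eqref{eq:data}, this implies \eqref{eq:smooth}.

b) We use a time shift as in Brezis and Cazenave \cite{BC96}. Let $\tilde v$ be a strong solution on $[0,\tilde T)$ with $\tilde v(0)=a$, and let $T_1<\min\{T,\tilde T\}$. For small $\tau>0$, the function $\vp_\tau:=\tilde v(\tau+\cdot)$ lies in $C([0,T_1];D(A_p))$ and satisfies Duhamel's formula $\vp_\tau=S\tilde v(\tau)+B(\vp_\tau,\vp_\tau)$. Moreover, $|S\tilde v(\tau)|_{T_1}<1/(4K)$ by \eqref{eq:data}, since $\tilde v(\tau)\to a$ in $V_p$.

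The function $k(t):=|\vp_\tau|_t$ is continuous on $(0,T_1]$, tends to $0$ as $t\to0$, and satisfies $k<1/(4K)+Kk^2$. It cannot take the value $1/(2K)$, so it stays below this value. Subtracting the two integral equations, we obtain
\[
|\vp_\tau-v|_{T_1}\le C\|\tilde v(\tau)-a\|_{V_p}+\big(\tfrac12+2K\kappa\big)|\vp_\tau-v|_{T_1}.
\]
As $\frac12+2K\kappa<1$, letting $\tau\to0$ gives $\tilde v=v$ on $[0,T_1)$.
\end{proof}

By \eqref{eq:data}, the proposition applies to every $a\in V_p$ if $T$ is small. Two strong solutions with the same initial value never separate, as one sees by applying b) at the last time up to which they agree. Hence each $a\in V_p$ has a unique \emph{maximal} strong $L^p$-solution, defined on an interval $[0,T^*)$.

\begin{lemma}\label{lem:cont}
Let $v$ be a maximal strong $L^p$-solution.\\
a) We have $v\in C^1((0,T^*);Y_p)$. If $T^*<\infty$, then $v(t)$ has no limit in $V_p$ as $t\uparrow T^*$.\\
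b) If $T^*=\infty$ and $\|v(t)\|_{V_p}=O(e^{-2ct})$ as $t\to\infty$ for some $c>0$, then there is $M$ such that $N(t)\le Mt^{-3/2}e^{-ct}$ for all $t>0$.
\end{lemma}

\begin{proof}
a) Suppose that $v(t)\to b$ in $V_p$ as $t\uparrow t_1$, where $t_1\in(0,T^*]$ is finite. Choose $T$ with $\|Sb\|_{Z_T}<1/(4K)$. By \eqref{eq:data}, the same inequality holds for $v(t_0)$ in place of $b$ if $t_0<t_1$ is close to $t_1$. Proposition \ref{prop:loc}, applied at such a time $t_0>t_1-T$, shows that $v$ exists beyond $t_1$ and is $C^1$ near $t_1$ with values in $Y_p$. This proves both assertions.\\
b) Near $t=0$ use \eqref{eq:smooth}, and on compact subsets of $(0,\infty)$ use continuity. For large $t$, Proposition \ref{prop:loc} applies with $T=1$ to the initial value $v(t-\frac12)$ and yields $N(t)\le C\|v(t-\frac12)\|_{V_p}=O(e^{-2ct})$.
\end{proof}

\section{$H^1$-a priori bounds and global well-posedness for $p\in(1,\infty)$}\label{sec5}
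The following theorem contains \cite[Theorem 6.1]{HK16}. The initial value is attained in $V_p$, as it is there. For uniqueness, no condition on the growth of higher norms as $t\to0$ is imposed.

\begin{theorem}\label{mainthm}
Let $p\in(1,\infty)$ and $a\in V_p=[X_p,D(A_p)]_{1/p}$. Then \eqref{eq:pe}--\eqref{eq:bc} has exactly one solution with
\begin{gather*}
v\in C([0,\infty);V_p)\cap C^1((0,\infty);L^p(\Omega)^2)\cap C((0,\infty);W^{2,p}(\Omega)^2),\\
\pi\in C((0,\infty);W^{1,p}(G)\cap L^p_0(G)).
\end{gather*}
For suitable constants $M,c>0$ it satisfies
\[
\|\partial_tv(t)\|_{L^p(\Omega)}+\|v(t)\|_{W^{2,p}(\Omega)}+\|\pi(t)\|_{W^{1,p}(G)}\le Mt^{-3/2}e^{-ct},\qquad t>0.
\]
\end{theorem}

By Section \ref{sec4}, it remains to show that the maximal solution is global and decays exponentially in $V_p$. We do this first for $p=2$ and then change the exponent. The key estimates involve no time variable. For $v\in D(A_2)$ let
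\[
\phi:=|v|^2v-v_{zz},\qquad \cE:=1+\tfrac14\|v\|_4^4+\tfrac12\|v_z\|_2^2,\qquad \cD:=\Big(\big\||v||\nabla v|\big\|_2^2+\|\nabla v_z\|_2^2\Big)^{1/2},
\]
where $|\cdot|$ is the Euclidean norm of vectors and matrices.

\begin{lemma}\label{lem:key}
Let $v\in D(A_2)$ and $u=u(v)$, and let $\pi$ be given by \eqref{eq:pi}. Then, with $C=C(h)$,\\
a) $(u\cdot\nabla v,v)=0$ and $(u\cdot\nabla v-\Delta v,\phi)\ge\frac12\cD^2$,\\
b) $\|\nabla_H\pi\|_{L^2(G)}\le C\cD$,\\
c) $\|\bar\phi\|_{L^2(G)}\le C\|\nabla v\|_2\,\cE^{1/2}+C\|\nabla v\|_2^{1/2}\cD^{1/2}$.
\end{lemma}

\begin{proof}
a) The field $u\in H^1(\Omega)^3$ is divergence free and tangential to the boundary. Hence $\int_\Omega u\cdot\nabla\psi=0$ for all $\psi\in W^{1,3/2}(\Omega)$. Since $v\in H^2(\Omega)^2$ is bounded and $v_z\in L^6(\Omega)^2$, we may take $\psi=|v|^2$, $|v|^4$ and $|v_z|^2$. This gives
\[
(u\cdot\nabla v,v)=0,\qquad(u\cdot\nabla v,|v|^2v)=0,\qquad(wv_z,v_{zz})=-(v\cdot\nabla_Hv_z,v_z).
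\]
Consequently,
\[
|(u\cdot\nabla v,\phi)|\le\int_\Omega|v|\big(|\nabla_Hv||v_{zz}|+|v_z||\nabla_Hv_z|\big)\le\int_\Omega|v||\nabla v||\nabla v_z|\le\tfrac12\cD^2.
\]
Integration by parts yields $(-\Delta v,|v|^2v)\ge\||v||\nabla v|\|_2^2$ and $(\Delta_Hv,v_{zz})=\|\nabla_Hv_z\|_2^2$. For the latter identity, expand $v$ in a horizontal Fourier series and integrate each mode by parts in $z$. No boundary terms occur, since $v$ or $v_z$ vanishes at each end. Thus $(-\Delta v,\phi)\ge\cD^2$.

b) Integrating by parts in $z$, we find $\overline{wv_z}=\overline{(\divH v)v}$, and so $|\overline{u\cdot\nabla v}|\le3\,\overline{|v||\nabla v|}$. Now use \eqref{eq:pi} and the fact that $Q$ is an orthogonal projection.

c) The two dimensional embedding $W^{1,1}(G)\hookrightarrow L^2(G)$ and Poincar\'e's inequality give
\[
\big\|\overline{|v|^2v}\big\|_{L^2(G)}\le C\int_\Omega|v|^2(|v|+|\nabla v|)\le C\|v\|_4^2\|\nabla v\|_2.
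\]
The term $\overline{v_{zz}}$ is covered by Lemma \ref{lem:aniso}c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $v$ be the maximal strong $L^p$-solution with initial value $a$. Fix $t_0\in(0,T^*)$ and put $I:=(t_0,T^*)$.

In Steps 1 and 2 we take $p=2$. Then $(A_2v,\vp)=(\nabla v,\nabla\vp)$ for $v\in D(A_2)$ and $\vp\in Y_2$. The generator $-A_2$ is therefore symmetric, hence self-adjoint, and $A_2\ge h^{-2}$ by Poincar\'e's inequality. By Proposition \ref{prop:gen} and (S3),
\begin{equation}\label{eq:A2}
\|v\|_{H^2(\Omega)}\le C\|A_2v\|_2,\qquad \|v\|_{V_2}\le C\|A_2^{1/2}v\|_2=C\|\nabla v\|_2.
\end{equation}
All differentiations in time below are justified by $v\in C^1((0,T^*);Y_2)$.

\vspace{.2cm}\noindent
{\it Step 1: Bounds for $\cE$ and $\cD$.}\\
Testing \eqref{eq:abs} with $v$ gives $\frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2=0$, so that $\|\nabla v\|_2^2\in L^1(I)$. Next, $\cE'=(v',\phi)$, because $v'=0$ on $\Gamma_b$ and $v_z=0$ on $\Gamma_u$. We test \eqref{eq:pe} with $\phi$ and recall that $\pi$ does not depend on $z$. Lemma \ref{lem:key} yields
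\[
\cE'+\tfrac12\cD^2\le-h\int_G\nabla_H\pi\cdot\bar\phi\le C\|\nabla v\|_2\,\cE^{1/2}\cD+C\|\nabla v\|_2^{1/2}\cD^{3/2}.
\]
By Young's inequality and $\cE\ge1$ we arrive at the inequality of \cite[Section 3.1]{Kas26},
\[
\cE'+\tfrac14\cD^2\le C\|\nabla v\|_2^2\,\cE.
\]
Gronwall's lemma shows that $\cE\in L^\infty(I)$ and $\cD^2\in L^1(I)$. By Lemma \ref{lem:aniso}a), $[v_z]_2^4\le C\cE(\|\nabla v\|_2^2+\cD^2)$, and hence
\begin{equation}\label{eq:vz}
[v_z]_2^4\in L^1(I).
\end{equation}

\vspace{.2cm}\noindent
{\it Step 2: Global existence and decay for $p=2$.}\\
As in \cite{CT07,KZ07}, the bound for $v_z$ controls the full gradient. We take the squared $L^2$-norm of both sides of \eqref{eq:abs} and use Lemma \ref{lem:aniso}a), b) and \eqref{eq:A2}:
\begin{align*}
\|v'\|_2^2+\frac d{dt}\|\nabla v\|_2^2+\|A_2v\|_2^2=\|F(v,v)\|_2^2&\le C[v_z]_2^2\|\nabla v\|_2\|A_2v\|_2\\
&\le\tfrac12\|A_2v\|_2^2+C[v_z]_2^4\|\nabla v\|_2^2.
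\end{align*}
Since $\|A_2v\|_2\ge h^{-1}\|\nabla v\|_2$, Gronwall's lemma and \eqref{eq:vz} show that $e^{t/(2h^2)}\|\nabla v(t)\|_2^2$ is bounded on $I$. Integrating the inequality, we then obtain $v',A_2v\in L^2(I;X_2)$.

If $T^*$ were finite, $v(t)$ would converge in $V_2$ as $t\uparrow T^*$ by (S3), contrary to Lemma \ref{lem:cont}a). So $T^*=\infty$, and $\|v(t)\|_{V_2}$ decays exponentially by \eqref{eq:A2}. Lemma \ref{lem:cont}b) completes the case $p=2$.

\vspace{.2cm}\noindent
{\it Step 3: Change of exponent.}\\
Assume that the theorem holds for an exponent $r$, and let $1/3<p'/r'<3$. By Lemma \ref{lem:sg}c),
\[
D(A_p)\hookrightarrow V_r\qquad\text{and}\qquad D(A_r)\hookrightarrow V_p.
\]
The first embedding gives $v(t_0)\in V_r$. Let $\tilde v$ be the strong $L^r$-solution on $[t_0,\infty)$ with $\tilde v(t_0)=v(t_0)$.

We claim that $v=\tilde v$ on $I$. Otherwise, since both are continuous with values in $L^1(\Omega)^2$, there is a largest $t_1\in[t_0,T^*)$ such that they agree on $[t_0,t_1]$. Their common value at $t_1$ lies in $V_p\cap V_r$, so for small $T$ Proposition \ref{prop:loc} applies to it with both exponents. Neither $S$ nor $F$ depends on the exponent. On $(t_1,t_1+T)$, the functions $v$ and $\tilde v$ are therefore limits of the same sequence of iterates, which contradicts the choice of $t_1$.

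By the second embedding and the theorem for $r$, the function $\tilde v$ is continuous on $(t_0,\infty)$ with values in $V_p$ and decays exponentially in $V_p$. Lemma \ref{lem:cont}a) gives $T^*=\infty$, and Lemma \ref{lem:cont}b) gives the decay estimate. Thus the theorem holds for $p$.

Starting from $r=2$, one such step reaches all $p>6/5$, and $n$ steps reach all $p$ with $p'<2\cdot3^n$. Hence the theorem holds for every $p\in(1,\infty)$.
\end{proof}

\end{document}
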